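\documentclass[a4paper]{amsart}
\usepackage{mathrsfs,amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\supp}{supp}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\uF}{\underline{\mathscr{F}}}
\newcommand{\uA}{\underline{A}_T}
\newcommand{\bg}{\mathbf{g}}
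\newcommand{\wh}{\widehat}

\begin{document}
\title[A short proof of the $H_\infty$-calculus on conic manifolds]
{A Short Proof of the Bounded $H_\infty$-calculus for Boundary Value
Problems on Conic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theorem of Roidos, Schrohe and Seiler on the bounded $H_\infty$-calculus
of parameter-elliptic boundary value problems on manifolds with conical
singularities is given a short proof. It uses neither the cone, edge and
Boutet de Monvel calculi nor adjoint problems, and it assumes neither the
known resolvent estimate in $L_2$ nor the theorem for smooth manifolds.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

This article gives a short proof of the main result of Roidos, Schrohe and
Seiler \cite[Theorem 5.6]{RSS}: parameter-elliptic boundary value problems
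on manifolds with conical singularities have a bounded $H_\infty$-calculus.

Blowing up the conical points produces a compact manifold with corners $\D$
of dimension $N=n+1$. It contains a collar $[0,1)\times Y$ with variables
$(x,y)$, where $Y$ is a compact manifold with boundary, and
$M=\D\setminus(\{0\}\times Y)$ is a smooth manifold with boundary. Vector
bundles are hermitian and, over the collar, pulled back from $Y$; we suppress
them in the notation. Let $A$ be a cone differential operator of order
$\mu\ge1$ in such a bundle. Thus $A$ has smooth coefficients on $M$, and on
the collar
\begin{equation*}
 A=x^{-\mu}\sum_{k=0}^\mu a_k(x)(-x\partial_x)^k,\qquad
 a_k\in C^\infty\big([0,1),\mathrm{Diff}^{\mu-k}(Y)\big).
\end{equation*}
The boundary condition is $T=(T_0,\dots,T_{\mu-1})$ with $T_j=\gamma_0B_j$.
Here $\gamma_0$ is restriction to $\partial M$, and $B_j$ is a cone
differential operator of order $j$ into a bundle whose rank may be zero. A
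realization $\uA$ in the weighted $L_p$-space $\cH^{0,\gamma}_p(\D)$ is
obtained by imposing $Tu=0$ and prescribing the asymptotics that $u$ may have
at $x=0$. Our goal is Theorem~\ref{thm:main}: under the conditions
(E1)--(E3) of Section~\ref{sec:setting} there is a $c>0$ such that $c+\uA$
has a bounded $H_\infty$-calculus for all $1<p<\infty$.

Without conical points this goes back to Seeley \cite{Se} and Duong
\cite{Du}; see also \cite{DDHPV}. Coriasco, Schrohe and Seiler \cite{CSS}
extended it to conic manifolds under a hypothesis on the pseudodifferential
structure of the resolvent. That hypothesis was derived from (E1)--(E3) in
\cite{SS} for empty boundary and in \cite{RSS} in general. The derivation
combines Krainer's resolvent estimate in $L_2$ \cite{Kr}, parametrices in the
edge calculus for the problem and for its adjoint, and a characterization of
Green symbols. More recently, the Dirichlet Laplacian on conical domains was
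studied in \cite{CLW}.

We use none of these results, and we replace the structure of the resolvent
$R(\lambda)$ by one estimate. Let $d$ measure the distance to the boundary
and the conical points, and let $r=|\lambda|^{1/\mu}$. If $\chi_\eta$ is the
indicator function of $\{rd\le\eta\}$, then
\begin{equation}\label{eq:key}
 \|\chi_\eta R(\lambda)\|+\|R(\lambda)\chi_\eta\|
 \le C\eta^\varepsilon|\lambda|^{-1},\qquad 0<\eta\le1.
\end{equation}
Where $rd$ is large, $R(\lambda)$ is close to an ordinary interior
parametrix, whatever the boundary condition. So the difference between the
two is concentrated where $rd$ is about $1$, and Schur's test bounds its
contribution to the Dunford integral. This is carried out in
Section~\ref{sec:hinfty}. To obtain \eqref{eq:key}, we construct the
resolvent in $L_2$ by gluing two inverses (Section~\ref{sec:L2}) and then
conjugate it with exponential weights (Section~\ref{sec:Lp}).

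Several ideas are borrowed. Lemma~\ref{lem:aux} is the localization argument
of Agmon \cite{Ag} and Agranovich, Vishik \cite{AV}.
Proposition~\ref{prop:L2} is in essence Krainer's theorem, and the comparison
of singular functions after dilation comes from Gil, Krainer, Mendoza
\cite{GKM} and \cite{Kr}. Exponential weights are the method of Combes and
Thomas \cite{CT}. Weighted estimates and local regularity were used to pass
from $L_2$ to $L_p$ by Maz'ya and Plamenevskii \cite{MP} on cones and by
Shubin \cite{Sh} in bounded geometry. The final summation is a dyadic form of
the Hardy--Hilbert arguments in \cite{Se,CSS}. Abstract criteria that yield
the calculus by comparison with a reference operator are found in
\cite{KKW,KW}.

The appendix lists the textbook facts on which the proof rests. It also
contains a proof of the classical result on constant coefficients in a
half-space.

\section{Parameter-elliptic problems and their realizations}
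\label{sec:setting}

This section recalls the setting of \cite[Sections 2, 3 and 5.1]{RSS}. We fix
$\gamma\in\R$ and a sector
\[
 \Lambda=\{\varrho e^{i\varphi}\mid\varrho\ge0,\
 \theta\le\varphi\le2\pi-\theta\},\qquad 0<\theta<\pi .
\]

\subsection{Function spaces}
Extend $x$ from $[0,\frac12]\times Y$ to a smooth function on $\D$ with
values in $[\frac12,1]$ elsewhere. The variable $t=\log x$ turns the model
cone $Y^\wedge=(0,\infty)\times Y$ into a cylinder and $M$ into a manifold
with a cylindrical end. Distances, the measure $\nu$, the spaces $L_p$ and
the connection $\nabla$ always refer to this cylindrical structure; in
particular $d\nu=\frac{dx}x\,dy$ on the cylinder. We use finitely many
charts, of the form $(t,y)$ on the cylinder. In them, the coefficients of
$x^\mu A$ and $x^jB_j$ are bounded with all derivatives. For
$s\in\mathbb N_0$,
\begin{align*}
 \cH^{s,\gamma}_p(\D)&=\{u\mid x^{N/2-\gamma}\nabla^iu\in L_p(M),\ i\le s\},\\
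 \cK^{s,s}_2(Y^\wedge)&=\{u\mid x^{N/2-s}(1+x)^{s-i}\nabla^iu\in
 L_2(Y^\wedge),\ i\le s\}.
\end{align*}
Replacing $a_k(x)$ by $a_k(0)$ gives the model operator $\wh A$ on
$Y^\wedge$, and $\wh T$ is defined likewise. We fix
$\omega\in C_c^\infty([0,\frac12))$ equal to $1$ near $0$.

\subsection{Ellipticity with parameter}\label{sec:E1}
Let $a(D)$ and $b_j(D)$ be homogeneous systems of orders $\mu$ and $j$ with
constant coefficients on $\R^N=\R^n\times\R_s$. They are called
\emph{parameter-elliptic} if
\begin{itemize}
\item[(a)] $\lambda-a(\xi)$ is invertible for
 $0\ne(\xi,\lambda)\in\R^N\times\Lambda$;
\item[(b)] for $0\ne(\xi',\lambda)\in\R^n\times\Lambda$, the equation
 $(\lambda-a(\xi',D_s))u=0$ has exactly one solution that decays as
 $s\to+\infty$ and has arbitrarily prescribed values $b_j(\xi',D_s)u(0)$,
 $0\le j<\mu$.
\end{itemize}
Our first assumption is the following; at interior points only (a) is asked
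for.
\begin{itemize}
\item[(E1)] The principal parts of $x^\mu A$ and $x^jB_j$, frozen at any
 point of $\D$, are parameter-elliptic.
\end{itemize}
Points with $x=0$ are included and correspond to the rescaled symbols of
\cite{RSS}. The frozen problems thus range over a compact set.

\subsection{Domains}
In the column $(x^\mu A,T_0,xT_1,\dots,x^{\mu-1}T_{\mu-1})$ replace
$-x\partial_x$ by $z\in\C$, and let $\sum_kx^k\mathbf f_k(z)$ be the Taylor
series at $x=0$. The \emph{conormal symbol} $\mathbf f_0$ is a family of
boundary value problems on $Y$. Under (E1) its inverse is meromorphic, with
principal parts of finite rank and finitely many poles in each vertical
strip. This standard fact is needed only to define the domains.

Let $\sigma$ be a pole with $\frac N2-\gamma-\mu<\re\sigma<\frac N2-\gamma$,
and put $\mu_\sigma=\lfloor\re\sigma+\mu+\gamma-\frac N2\rfloor$. Let $\pi_0$
be the principal part at $\sigma$ of $\mathbf f_0^{-1}\mathbf u$, where
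$\mathbf u$ is any holomorphic family of smooth data on $Y$. Define
$\pi_\ell$ for $\ell\ge1$ by
$\sum_{j=0}^\ell\mathbf f_{\ell-j}(z-j)\pi_j(z)=0$, and set
\[
 \wh e=\res_{z=\sigma}x^{-z}\pi_0(z),\qquad
 e=\sum_{\ell=0}^{\mu_\sigma}\res_{z=\sigma}x^{\ell-z}\pi_\ell(z).
\]
These functions form spaces $\wh\sF_\sigma$ and $\sF_\sigma$, and
$e\mapsto\wh e$ is an isomorphism of $\sF=\bigoplus\sF_\sigma$ onto
$\wh\sF=\bigoplus\wh\sF_\sigma$. We use just two properties, valid for some
$m\in\mathbb N_0$:
\begin{itemize}
\item[(F1)] $\wh\sF_\sigma$ is a finite-dimensional, dilation invariant space
 of functions $x^{-\sigma}\sum_{k\le m}c_k(y)\log^kx$ with smooth $c_k$,
 annihilated by $\wh A$ and $\wh T$.
\item[(F2)] For $e\in\sF_\sigma$ and $x\le\frac12$ we have, with all
 derivatives in $(t,y)$,
 \[
  e-\wh e=O(x^{1-\re\sigma}|\log x|^m),\qquad
  x^\mu Ae,\ x^jT_je=O(x^{\mu_\sigma+1-\re\sigma}|\log x|^m).
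 \]
\end{itemize}
Both are read off from the definition. Indeed, a dilation multiplies
$\mathbf u$ by $\varrho^{-z}$, the function $\mathbf f_0\pi_0$ is holomorphic
at $\sigma$, and the recursion cancels the coefficients of $x^{\ell-z}$ for
$1\le\ell\le\mu_\sigma$.

Fix a subspace $\uF\subseteq\sF$ with image $\wh\uF\subseteq\wh\sF$. The
realization $\uA$ is the operator $A$ in $\cH^{0,\gamma}_p(\D)$ with domain
\begin{equation}\label{eq:domain}
 \mathscr D(\uA)=\big(\cH^{\mu,\gamma+\mu}_p(\D)\oplus\omega\uF\big)
 \cap\ker T .
\end{equation}
In \cite{RSS} the same space is written as
$\cH^{\mu,\gamma+\mu}_p(\D)_T\oplus\underline{\mathscr E}$, after each
$\omega e$ has been corrected by an element of $\cH^{\mu,\gamma+\mu}_p(\D)$
so as to lie in $\ker T$. The remaining assumptions are:
\begin{itemize}
\item[(E2)] $\mathbf f_0(z)$ is invertible on the lines
 $\re z=\frac N2-\gamma-\mu$ and $\re z=\frac N2-\gamma$.
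\item[(E3)] Consider $\wh A$ in $x^\gamma\cK^{0,0}_2(Y^\wedge)$ with domain
 $\big(x^\gamma\cK^{\mu,\mu}_2(Y^\wedge)\oplus\omega\wh\uF\big)\cap\ker\wh T$.
 For large $\lambda\in\Lambda$, its resolvent exists and has norm
 $O(|\lambda|^{-1})$.
\end{itemize}
In \cite{RSS}, (E3) is stated after conjugation by $x^\gamma$.

Conjugation by a power of $x$ shifts $\gamma$ and the poles, and it preserves
all of the above. \emph{From now on we therefore assume $\gamma=N/2$.} Then
the underlying spaces are $L_p(M)$ and $L_2(Y^\wedge)$, and
$-\mu<\re\sigma<0$.

\section{The resolvent in $L_2$}\label{sec:L2}

\subsection{Parameter-dependent norms}
For $\lambda\in\Lambda$ with $|\lambda|\ge1$ put
\[
 r=|\lambda|^{1/\mu},\qquad\kappa=1+rx,\qquad\omega_r=\omega(rx),\qquad
 \cA_\lambda=\binom{\lambda-A}{T}.
\]
Constants never depend on $\lambda$, and $\simeq$ denotes a two-sided
estimate. For $1<q<\infty$ let $W^s_q$ be $\cH^{s,N/2+s}_q(\D)$ with the norm
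\[
 \|v\|_{W^s_q}=\sum_{i\le s}\|x^{-s}\kappa^{s-i}\nabla^iv\|_{L_q}.
\]
The data $\bg=(g;g_0,\dots,g_{\mu-1})$ are taken from
\[
 Z_q=L_q\oplus\bigoplus_{j<\mu}\gamma_0W^{\mu-j}_q,
\]
where the spaces of traces carry the quotient norms. We identify $g\in L_q$
with $(g;0)$. Hats mark the same objects on $Y^\wedge$. By Leibniz' rule,
$\cA_\lambda:W^\mu_q\to Z_q$ is uniformly bounded. By the same rule, if a
scalar function $\varphi$ satisfies $|\nabla^i\varphi|\le\eta\kappa^i$ for
$1\le i\le\mu$, with $\eta\le1$, then
\begin{equation}\label{eq:comm}
 \|[\cA_\lambda,\varphi]\|_{W^\mu_q\to Z_q}
 +\|e^\varphi\cA_\lambda e^{-\varphi}-\cA_\lambda\|_{W^\mu_q\to Z_q}\le C\eta.
\end{equation}

Adding a large potential makes the problem uniquely solvable without any
singular functions.

\begin{lemma}\label{lem:aux}
Let $I\subset(1,\infty)$ be finite. There is a $K\ge1$ such that, with
$V=K^\mu x^{-\mu}\lambda/|\lambda|$, the operator
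$\cA_\lambda+V:W^\mu_q\to Z_q$ has a uniformly bounded inverse $\cS$ for each
$q\in I$. These inverses agree on common data. The same holds on $Y^\wedge$.
\end{lemma}

\begin{proof}
Put $\tau=((rx)^\mu+K^\mu)^{1/\mu}$. Substituting $v=x^\mu u$ and multiplying
$T_j$ by $x^{j-\mu}$ turns $\cA_\lambda+V$ into
\[
 \cL=\binom{\tau^\mu\lambda/|\lambda|-Ax^\mu}{(x^{j-\mu}T_jx^\mu)_j}.
\]
Once $K$ is fixed, $\tau\simeq\kappa$. So it suffices to invert $\cL$
uniformly, with the norm of each $W^s_q$ replaced by
$\sum_{i\le s}\|\tau^{s-i}\nabla^iu\|_{L_q}$. In this proof constants are
independent of $K$. Note that $\tau\ge K$ and $|\nabla\log\tau|\le C$.

For small $\eta>0$ take a partition of unity $\sum\phi_i^2=1$ whose supports
have diameter at most $\eta$ and overlap bounded independently of $\eta$, with
derivatives up to order $\mu$ bounded by $C_\eta$. Choose a point in
$\supp\phi_i$, on $\partial M$ if possible. Freezing $\tau$ and the principal
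parts there gives a problem $\cL_i$ on $\R^N_+$ or $\R^N$. We have
$\|\cL_i^{-1}\|\le C$: a dilation reduces this to the case $\tau=1$, where it
follows from Proposition~\ref{prop:half} and the compactness of the set of
frozen problems.

On $\supp\phi_i$, the principal coefficients and $\log\tau$ vary by
$O(\eta)$, while every term of lower order gains a factor $1/\tau\le1/K$.
Hence the local operators $\cL\phi_i-\phi_i\cL_i$ and $\phi_i\cL-\cL_i\phi_i$
have norm at most $C\eta+C_\eta/K$, and multiplication by $\phi_i$ has norm
at most $C+C_\eta/K$. By bounded overlap, $\cB=\sum\phi_i\cL_i^{-1}\phi_i$ is
uniformly bounded, and both
\[
 \cL\cB-1=\sum(\cL\phi_i-\phi_i\cL_i)\cL_i^{-1}\phi_i,\qquad
 \cB\cL-1=\sum\phi_i\cL_i^{-1}(\phi_i\cL-\cL_i\phi_i)
\]
have norm at most $C\eta+C_\eta/K$. Choose first $\eta$ and then $K$ to make
this less than $\frac12$ for all $q\in I$. The inverse is then given by a
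Neumann series whose terms do not depend on $q$.
\end{proof}

\subsection{The singular functions}
Fix a norm on each $\wh\sF_\sigma$, and let $\|\cdot\|_{\wh\sF}$ be their
sum. We give $\sF$ the norm
\[
 |e|_r=r^\mu\|\wh e(\cdot/r)\|_{\wh\sF},
\]
where the dilation acts on $x$. For $r\ge4$ and smooth data supported in
$\{rx\le1\}$ let
\[
 [\bg]_\varepsilon=\sup\,(rx)^{-\varepsilon}|g|
 +\sum_{j<\mu}\ \sum_{i\le\mu-j}\sup\,(rx)^{-\varepsilon}x^{j-\mu}|\nabla^ig_j|.
\]
Extending $g_j$ by means of a fixed cut-off in a collar of $\partial Y$, we
see that $\|\bg\|_{Z_q}\le C_{q,\varepsilon}[\bg]_\varepsilon$ for all $q$
and all $\varepsilon>0$.

\begin{lemma}\label{lem:sing}
There is an $\varepsilon>0$ such that, for $e\in\sF$ and $r\ge4$,
\[
 [\lambda\omega_re]_\varepsilon+[\cA_\lambda\omega_re]_\varepsilon\le C|e|_r,
 \qquad
 [\cA_\lambda\omega_re-\wh\cA_\lambda\omega_r\wh e\,]_\varepsilon
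 \le Cr^{-1/2}|e|_r .
\]
\end{lemma}

\begin{proof}
We may assume $e\in\sF_\sigma$ and $|e|_r=1$. Put $\alpha=-\re\sigma$. Both
$\alpha$ and $\alpha+\mu_\sigma+1-\mu$ are positive; let $2\varepsilon$ be
smaller than these numbers for every $\sigma$. Since $\wh e(\cdot/r)$ has
norm $r^{-\mu}$, (F1) gives
\begin{equation}\label{eq:e1}
 |\nabla^i\wh e|\le Cr^{-\mu}(rx)^\varepsilon\qquad\text{for }rx\le1,
\end{equation}
as well as $\|\wh e\|_{\wh\sF}\le Cr^{\alpha-\mu}\log^mr$. Thus, for
$\ell\ge1$ and $rx\le1$,
\[
 x^{\alpha+\ell}|\log x|^m\|\wh e\|_{\wh\sF}
 \le Cr^{-\mu-1/2}(rx)^{\alpha+\ell-\varepsilon}.
\]
The constants in (F2) are $O(\|\wh e\|_{\wh\sF})$ by linearity. Taking
$\ell=1$ and $\ell=\mu_\sigma+1$, we obtain for $rx\le1$
\begin{equation}\label{eq:e2}
\begin{split}
 |\nabla^i(e-\wh e)|&\le Cr^{-\mu-1/2}(rx)^\varepsilon,\\
 |\nabla^i(x^\mu Ae)|,\ |\nabla^i(x^jT_je)|&\le Cr^{-1/2}x^\mu(rx)^\varepsilon.
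\end{split}
\end{equation}
Now write
$\cA_\lambda\omega_re=\lambda\omega_re+[\cA_0,\omega_r]e+\omega_r\cA_0e$,
where $\cA_0=\binom{-A}T$. The same identity holds with hats, and then the
last term vanishes. The two commutators are supported where $rx\simeq1$.
After multiplication of the rows by $x^\mu$ and $x^j$, their coefficients are
bounded and differ by $O(1/r)$, with all derivatives. Both claims now follow
from \eqref{eq:e1} and \eqref{eq:e2}.
\end{proof}

\subsection{Invertibility}
Let $X_q=W^\mu_q\oplus\uF$ with norm $\|v\|_{W^\mu_q}+|e|_r$, and identify
$v$ with $(v,0)$. By Lemma~\ref{lem:sing}, the operators
\begin{align*}
 \cP&:X_q\to Z_q,&\cP(v,e)&=\cA_\lambda(v+\omega_re),\\
 \wh\cP&:\wh W^\mu_2\oplus\uF\to\wh Z_2,&
 \wh\cP(v,e)&=\wh\cA_\lambda(v+\omega_r\wh e\,)
\end{align*}
are uniformly bounded. If $\cP$ is bijective, then so is $\lambda-\uA$ in
$L_q$, and its inverse is
\begin{equation}\label{eq:R}
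 R(\lambda)g=v+\omega_re,\qquad(v,e)=\cP^{-1}g.
\end{equation}
In this subsection we apply Lemma~\ref{lem:aux} with $I=\{2\}$.

\begin{lemma}\label{lem:model}
For large $r$, the operator $\wh\cP$ has a uniformly bounded inverse.
\end{lemma}

\begin{proof}
By (E3), $\wh A$ is closed on the domain given there. Hence it is closed on
$(\wh W^\mu_2\oplus\omega\wh\sF)\cap\ker\wh T$, which is larger by finitely
many dimensions. On this space the open mapping theorem gives
\begin{equation}\label{eq:graph}
 \|v\|_{\wh W^\mu_2}+|e|_r\le C\big(r^\mu\|u\|_{L_2}+\|\wh Au\|_{L_2}\big),
 \qquad u=v+\omega_r\wh e,
\end{equation}
for $r=1$. The space is dilation invariant, and the case $r=1$ applied to
$u(\cdot/r)$ is \eqref{eq:graph} for general $r$. By (E3), the equation
$\wh\cP(v,e)=g$ has a unique solution for $g\in L_2$, and the right-hand side
of \eqref{eq:graph} is then at most $C\|g\|_{L_2}$. For general data,
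$\wh\cP\wh\cS\bg=\bg-V\wh\cS\bg$, and $V\wh\cS:\wh Z_2\to L_2$ is uniformly
bounded. So the solution is $\wh\cS\bg+\wh\cP^{-1}V\wh\cS\bg$.
\end{proof}

\begin{proposition}\label{prop:L2}
There is an $r_0\ge16$ such that $\cP:X_2\to Z_2$ has a uniformly bounded
inverse for $r\ge r_0$.
\end{proposition}

\begin{proof}
Let $\phi,\psi$ be fixed smooth functions of $\sqrt r\,x$ with
$\phi^2+\psi^2=1$, such that $\phi=1$ for $\sqrt r\,x\le1$ and $\phi=0$ for
$\sqrt r\,x\ge2$. Let them act on pairs by $\phi(v,e)=(\phi v,e)$ and
$\psi(v,e)=\psi v$. Modulo operators of norm $O(r^{-1/2})$,
\[
 \cP\phi\equiv\phi\wh\cP,\qquad\phi\cP\equiv\wh\cP\phi,\qquad
 \cP\psi\equiv\psi(\cA_\lambda+V),\qquad\psi\cP\equiv(\cA_\lambda+V)\psi .
\]
Indeed, $\kappa\ge\sqrt r$ on $\supp\psi$. This bounds $\psi V$ and, by
\eqref{eq:comm}, the commutators. On $\supp\phi$, the coefficients of
$x^\mu(A-\wh A)$ and $x^j(B_j-\wh B_j)$ are $O(x)=O(r^{-1/2})$ with all
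derivatives. Finally, Lemma~\ref{lem:sing} takes care of $e$, because
$\phi=1$ and $\psi=0$ on $\supp\omega_r$. Hence
$\phi\wh\cP^{-1}\phi+\psi\cS\psi$ is a uniformly bounded left and right
inverse of $\cP$ modulo $O(r^{-1/2})$.
\end{proof}

\section{Parameter-dependent estimates in $L_p$}\label{sec:Lp}

From now on $r\ge r_0$ and $1<p<\infty$; note that $r_0$ does not depend on
$p$. Choose a finite set $I\subset(1,\infty)$ that contains $2$, $p$ and
numbers on both sides of $p$, such that consecutive elements $q<q^+$ satisfy
$1/q-1/q^+\le1/N$. We take $V$ and $\cS$ from Lemma~\ref{lem:aux} for this
set. The operator $\cP$ is not affected by this choice.

\subsection{Exponential weights}
Fix a smooth embedding $\iota:\D\to\R^k$ and put
\[
 \Phi=\big(\log(rx),\,rx,\,rx\,\iota\big):M\to\R^{k+2},\qquad
 w=e^{\xi\cdot\Phi},\quad\xi\in\R^{k+2}.
\]

\begin{lemma}\label{lem:weight}
There is a $\delta>0$ such that, for $|\xi|\le\delta$, $q\in I$,
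$\bg\in Z_q$ and $(v,e)\in X_2$,
\begin{gather*}
 \|w\cA_\lambda\omega_re\|_{Z_q}\le C|e|_r,\qquad
 \|w\cS\bg\|_{W^\mu_q}\le C\|w\bg\|_{Z_q},\\
 \|wv\|_{W^\mu_2}+|e|_r\le C\|w\cP(v,e)\|_{Z_2}.
\end{gather*}
\end{lemma}

\begin{proof}
We have $|\nabla^i\Phi|\le C\kappa$ for $1\le i\le\mu$. So \eqref{eq:comm}
gives $\|w\cA_\lambda w^{-1}-\cA_\lambda\|\le C|\xi|$ for small $\xi$. On
$\{rx\le1\}$ we have $|\nabla^i(w-1)|\le C|\xi|(rx)^{-\varepsilon/2}$ for
$i\le\mu$ and $|\xi|\le\varepsilon/4$. Hence, by Lemma~\ref{lem:sing},
\[
 [(w-1)\cA_\lambda\omega_re]_{\varepsilon/2}\le C|\xi||e|_r .
\]
This proves the first inequality. It also shows that
$(v,e)\mapsto w\cP(w^{-1}v,e)$ differs from $\cP$ by $O(|\xi|)$ in norm. For
small $\xi$, therefore, $\cP:w^{-1}W^\mu_2\oplus\uF\to w^{-1}Z_2$ has a
uniformly bounded inverse.

For fixed $\lambda$, the weight $w$ is $x^{\xi_1}$ times a smooth positive
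function on $\D$. So the weighted spaces contain the unweighted ones or are
contained in them, according to the sign of $\xi_1$. The two inverses then
agree on the smaller space, and the third inequality follows. The same
argument for $\cA_\lambda+V$ gives the second.
\end{proof}

\subsection{Off-diagonal decay}
We divide $M$ into the cells
\[
 \Omega_a=\Phi^{-1}\big(a+[0,1)^{k+2}\big),\qquad a\in\mathbb Z^{k+2},
\]
and put $h_a=\min(1,e^{a_1})$ and $\kappa_a=1+|a_2|$. On $\Omega_a$ we have
$rx/\kappa\simeq h_a$ and $\kappa\simeq\kappa_a$. Moreover,
\begin{equation}\label{eq:moderate}
 h_a\le e^{|a-b|}h_b,\qquad\kappa_a\le(1+|a-b|)\kappa_b .
\end{equation}
As $\Phi$ has bounded oscillation on $\Omega_a$, both $\log x$ and $\iota$
oscillate there by at most $C/\kappa_a$. Thus \emph{$\Omega_a$ is covered by
a bounded number of coordinate cubes with sides $\simeq1/\kappa_a$}. In
particular, $\kappa_a^N\nu(\Omega_a)\le C$.

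Let $1_a$ be multiplication by the indicator function of $\Omega_a$, and let
\[
 |u|_{a,q}=\kappa_a^{N/q}\|1_au\|_{L_q}.
\]
For a pair $(u,e)\in L_2\oplus\uF$ we count $e$ as part of the cell $a=0$.
That is, $1_0(u,e)=(1_0u,e)$ and $|(u,e)|_{0,q}=|u|_{0,q}+|e|_r$, while for
$a\ne0$ the component $e$ is dropped.

\begin{definition}
A $\lambda$-dependent family $G$ of bounded operators between the spaces
$L_2$ or $L_2\oplus\uF$ belongs to $\cO(q,s)$ if there are $C,\delta>0$ with
\[
 |G1_bu|_{a,s}\le Ce^{-\delta|a-b|}|u|_{b,q}\qquad
 \text{for all }a,b,u,\lambda .
\]
\end{definition}

H\"older's inequality, summation over the lattice and \eqref{eq:moderate}
give three rules:
\begin{itemize}
\item[(i)] $\cO(q,s)\subseteq\cO(q,q)\cap\cO(s,s)$ for $q\le s$;
\item[(ii)] $\cO(q_2,q_3)\,\cO(q_1,q_2)\subseteq\cO(q_1,q_3)$;
\item[(iii)] members of $\cO(p,p)$ are uniformly bounded in the norms of
 $L_p$ and $L_p\oplus\uF$.
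\end{itemize}

The identity $\cP\cS=1-V\cS$ and the definition of $\cP$ show that
\begin{equation}\label{eq:identities}
 \cP^{-1}=\cS+\cP^{-1}V\cS,\qquad
 v=\cS(g+Vv-\cA_\lambda\omega_re)\quad\text{if }(v,e)=\cP^{-1}g .
\end{equation}
Put $\rho=x/\kappa$, so that $|V\rho^\mu|\le K^\mu$. For $g\in L_2$ define
$Ug=(\rho^{-\mu}v,e)$, where $(v,e)=\cP^{-1}g$. With
\[
 Sg=\rho^{-\mu}\cS g,\qquad
 H(u,e)=\big(\rho^{-\mu}\cS(V\rho^\mu u-\cA_\lambda\omega_re),\,e\big),
\]
the identities \eqref{eq:identities} become
\begin{equation}\label{eq:U}
 U=S+U\,V\rho^\mu\,S,\qquad U=S+HU .
\end{equation}

\begin{lemma}\label{lem:decay}
$U\in\cO(q,q^+)$ for all consecutive elements $q<q^+$ of $I$.
\end{lemma}

\begin{proof}
The norm $\|wv\|_{W^\mu_q}$ controls $\rho^{-\mu}wv$ and
$\kappa^{-1}\nabla(\rho^{-\mu}wv)$ in $L_q$, and $w\simeq e^{\xi\cdot a}$ on
$\Omega_a$. For $s=q$ and $s=q^+$, Sobolev's inequality on the cubes covering
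$\Omega_a$ therefore gives
\[
 |(\rho^{-\mu}v,e)|_{a,s}\le C\kappa_a^{N/q}e^{-\xi\cdot a}
 \big(\|wv\|_{W^\mu_q}+|e|_r\big).
\]
Also $\|w1_bg\|_{L_q}\le C\kappa_b^{-N/q}e^{\xi\cdot b}|g|_{b,q}$. Combine
these inequalities with Lemma~\ref{lem:weight}, choosing $\xi$ with
$\xi\cdot(a-b)=\delta|a-b|$. The factor $(\kappa_a/\kappa_b)^{N/q}$ is
absorbed by \eqref{eq:moderate}, and we obtain
\[
 U\in\cO(2,2),\qquad S,H\in\cO(q,q^+).
\]
If $U\in\cO(q^+,q^+)$, the first identity in \eqref{eq:U} gives
$U\in\cO(q,q^+)$. If $U\in\cO(q,q)$, the second one does. In either case $U$
lies in both $\cO(q,q)$ and $\cO(q^+,q^+)$ by (i). Starting from the exponent
$2$, we reach all of $I$.
\end{proof}

\subsection{The resolvent near the boundary and the conical points}
Put
\[
 d_\partial=\min\big(1,\operatorname{dist}(\cdot,\partial M)\big),\qquad
 d=x\,d_\partial ,
\]
and recall that $\chi_\eta$ is the indicator function of $\{rd\le\eta\}$.

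\begin{proposition}\label{prop:Lp}
For $r\ge r_0$ the resolvent $R(\lambda)$ of $\uA$ exists in $L_p$. It
satisfies $\|R(\lambda)\|\le C|\lambda|^{-1}$ and, for some $\varepsilon>0$,
the estimate \eqref{eq:key}.
\end{proposition}

\begin{proof}
Let $g\in L_2\cap L_p$ and $(v,e)=\cP^{-1}g$. Since $U\in\cO(p,p)$, we have
$\|\rho^{-\mu}v\|_{L_p}+|e|_r\le C\|g\|_{L_p}$. The second identity in
\eqref{eq:identities} improves this to $\|(v,e)\|_{X_p}\le C\|g\|_{L_p}$. The
first one then gives $\|\cP^{-1}\bg\|_{X_p}\le C\|\bg\|_{Z_p}$ on
$Z_2\cap Z_p$. Smooth sections vanishing near $x=0$ are dense in each
$W^s_p$, so $X_2\cap X_p$ and $Z_2\cap Z_p$ are dense in $X_p$ and $Z_p$.
Hence $\cP:X_p\to Z_p$ is bijective. The bound for $R(\lambda)$ follows from
\eqref{eq:R}, Lemma~\ref{lem:sing} and
$|\lambda|\rho^\mu=(rx/\kappa)^\mu\le1$.

More precisely, on $\Omega_a$ we have
\[
 |\lambda v|\le Ch_a^\mu|\rho^{-\mu}v|,\qquad
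 |\lambda\omega_re|\le Ch_a^{\delta}e^{-\delta|a|}|e|_r
\]
for some $\delta>0$. The second estimate holds by Lemma~\ref{lem:sing},
because $rx\simeq h_a\simeq e^{-|a|}$ on $\Omega_a\cap\{rx\le1\}$. With
Lemma~\ref{lem:decay} and \eqref{eq:moderate} we conclude, for a smaller
$\delta$, that
\begin{equation}\label{eq:cells}
 |\lambda R(\lambda)1_bg|_{a,q^+}\le C(h_ah_b)^\delta e^{-\delta|a-b|}|g|_{b,q}.
\end{equation}
On $\Omega_a\cap\{rd\le\eta\}$ we have $d_\partial\le C\eta/(h_a\kappa_a)$.
In view of the covering by cubes, this set has measure at most
$C\kappa_a^{-N}\min(1,\eta/h_a)$. H\"older's inequality gives
\begin{equation}\label{eq:holder}
 h_a^\delta|\chi_\eta u|_{a,q}\le C\eta^\varepsilon|u|_{a,q^+},\qquad
 0<\varepsilon\le\min(\delta,1/q-1/q^+).
\end{equation}
Apply \eqref{eq:cells} and \eqref{eq:holder} once with $q=p$ and once with
$q^+=p$. They show that $\eta^{-\varepsilon}\chi_\eta\lambda R(\lambda)$ and
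$\eta^{-\varepsilon}\lambda R(\lambda)\chi_\eta$ lie in $\cO(p,p)$, uniformly
in $\eta$. Now (iii) yields \eqref{eq:key}.
\end{proof}

\section{Bounded $H_\infty$-calculus}\label{sec:hinfty}

In this section all operator norms refer to $L_p$. The boundary condition and
the singular functions enter only through Proposition~\ref{prop:Lp}.

\subsection{An interior parametrix}
Take a Whitney covering of $M\setminus\partial M$ by coordinate balls $O_i$
with bounded overlap, the radius of each being a small fixed multiple of the
value of $d_\partial$ at its center. Let $d_i$ be the value of $d$ at the
center, so that $d\simeq d_i$ on $O_i$. Rescale $O_i$ to the unit ball, with
variable $z$. We choose the covering together with a partition of unity
$\sum\phi_i^2=1$ in which $\phi_i$ is supported in $|z|\le\frac12$ and has
$z$-derivatives bounded uniformly in $i$. Fix
$\psi\in C_c^\infty(\{|z|<1\})$ equal to $1$ for $|z|\le\frac34$.

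In the variable $z$, the coefficients of $A_i=d_i^\mu A$ are bounded with all
derivatives, uniformly in $i$. We extend them to $\R^N$ with a fixed cut-off
that equals $1$ near $\supp\psi$. Note that $\Lambda-1\subset\Lambda$ and
$|\zeta-1|\simeq1+|\zeta|$ on $\Lambda$. By (E1), the principal symbol
$\sigma_i$ of $A_i$ therefore satisfies
\begin{equation}\label{eq:symbol}
 |(\zeta-1-\sigma_i(z,\xi))^{-1}|\le C(1+|\zeta|+|\xi|^\mu)^{-1},\qquad
 \zeta\in\Lambda,\ z\in\supp\psi .
\end{equation}
Define
\[
 q_i=\psi\,(d_i^\mu\lambda-1-\sigma_i)^{-1},\qquad
 Q_i=d_i^\mu\phi_i\op(q_i)\phi_i,\qquad Q(\lambda)=\sum_iQ_i .
\]
For $k\in\mathbb N_0$ let $P_k$ be multiplication by the indicator function
of $\{2^{-k-1}<d\le2^{-k}\}$, and put $m_k=\min(r2^{-k},\,2^k/r)$.

\begin{proposition}[Parametrix]\label{prop:parametrix}
For some $\varepsilon>0$, the operator $G(\lambda)=R(\lambda)-Q(\lambda)$
satisfies
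\[
 \|P_kG(\lambda)\|+\|G(\lambda)P_k\|\le Cm_k^{\varepsilon}|\lambda|^{-1},
 \qquad k\in\mathbb N_0 .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:symbol},
$|\partial_z^\beta\partial_\xi^\alpha q_i|\le
C_{\alpha\beta}(1+rd_i+|\xi|)^{-\mu-|\alpha|}$. Hence $q_i$ is bounded in
$S^0$ and $(1+rd_i)q_i$ is bounded in $S^{1-\mu}$. By (T4) in the appendix,
$\|Q_i\|\le Cd_i^\mu$, and each of the operators
\begin{gather*}
 A_i\op(q_i)-\op(\sigma_iq_i),\qquad\op(q_i)A_i-\op(q_i\sigma_i),\\
 [A_i,\phi_i]\op(q_i),\qquad\op(q_i)[A_i,\phi_i],\qquad\op(q_i)
\end{gather*}
has norm at most $C/(1+rd_i)$. Consequently
\begin{equation}\label{eq:error}
 \|(\lambda-A)Q_i-\phi_i^2\|+\|Q_i(\lambda-A)-\phi_i^2\|\le C/(1+rd_i).
\end{equation}
Only finitely many $O_i$ meet the $k$-th layer. They have bounded overlap,
and $d_i\simeq2^{-k}$ for each of them.

If $r\le2^k$, it follows that
$\|P_kQ\|+\|QP_k\|\le C2^{-k\mu}=Cm_k^\mu|\lambda|^{-1}$. The claim then
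results from \eqref{eq:key} with $\eta=m_k$.

Let $r>2^k$. The range of $QP_k$ consists of $H^\mu_p$-sections with compact
support in $M\setminus\partial M$, so it lies in $\mathscr D(\uA)$. The range
of $R$ lies in $H^\mu_{p,\mathrm{loc}}$. Thus
\[
 GP_k=R\,\big(1-(\lambda-A)Q\big)P_k,\qquad
 P_kG=P_k\big(1-Q(\lambda-A)\big)R .
\]
By \eqref{eq:error}, both operators have norm at most $Cm_k|\lambda|^{-1}$.
\end{proof}

\subsection{The $H_\infty$-calculus}
Let $B$ be closed and densely defined, with $\lambda(\lambda-B)^{-1}$ bounded
on $\Lambda\setminus\{0\}$. If $f$ is holomorphic on $\C\setminus\Lambda$ and
$|f(\lambda)|\le C\min(|\lambda|,|\lambda|^{-1})^\delta$ for some $\delta>0$,
then $f(B)$ is defined by the Dunford integral along $\partial\Lambda$. The
operator $B$ has a \emph{bounded $H_\infty$-calculus} if
$\|f(B)\|\le C\|f\|_\infty$ for all such $f$, with $C$ independent of $f$.

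\begin{theorem}\label{thm:main}
Assume \textup{(E1)--(E3)}. There is a $c>0$, independent of $p$, for which
$c+\uA$ has a bounded $H_\infty$-calculus in $\cH^{0,\gamma}_p(\D)$ whenever
$1<p<\infty$.
\end{theorem}

\begin{proof}
Choose $c$ so large that $r\ge r_0$ on $\Lambda-c/2\subset\Lambda$. The
domain \eqref{eq:domain} is dense, and Proposition~\ref{prop:Lp} gives the
required resolvent bound for $c+\uA$. Let $\Gamma=\partial\Lambda-c/2$. By
Cauchy's theorem,
\[
 f(c+\uA)=\frac1{2\pi i}\int_\Gamma f(c+\lambda)Q(\lambda)\,d\lambda
 +\frac1{2\pi i}\int_\Gamma f(c+\lambda)G(\lambda)\,d\lambda .
\]
It suffices to estimate both terms on sections with compact support in
$M\setminus\partial M$, for which the sum defining $Q$ is finite.

The first term equals $\sum_i\phi_i\op\big(\psi f_i(1+\sigma_i)\big)\phi_i$,
where $f_i(\zeta)=f(c+d_i^{-\mu}\zeta)$. Write the matrix
$f_i(1+\sigma_i(z,\xi))$ as a Cauchy integral over the boundary of
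\[
 \{\zeta\in\C\setminus\Lambda\mid|\zeta|<C_0(1+|\xi|)^\mu\},
\]
with $C_0$ so large that \eqref{eq:symbol} also holds on and outside the
circular arc. The contour has length $O((1+|\xi|)^\mu)$ and may be kept fixed
when differentiating. On it we have $|f_i|\le\|f\|_\infty$ and
\[
 |\partial_z^\beta\partial_\xi^\alpha(\zeta-1-\sigma_i)^{-1}|
 \le C_{\alpha\beta}(1+|\xi|)^{-\mu-|\alpha|}.
\]
So every $S^0$-seminorm of $\psi f_i(1+\sigma_i)$ is $O(\|f\|_\infty)$,
uniformly in $i$. By (T4) and bounded overlap, the first term has norm at
most $C\|f\|_\infty$.

For the second term, take the geometric mean of the two estimates in
Proposition~\ref{prop:parametrix}:
\[
 c_{kl}:=\int_\Gamma\|P_kG(\lambda)P_l\|\,|d\lambda|
 \le C\int_\Gamma(m_km_l)^{\varepsilon/2}\frac{|d\lambda|}{|\lambda|}.
\]
Since $\sum_lm_l^{\varepsilon/2}\le C$ for every $r$,
\[
 \sum_lc_{kl}\le C\int_0^\infty\min(s,s^{-1})^{\varepsilon/2}\,\frac{ds}s
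\]
for every $k$, and likewise with $k$ and $l$ interchanged. By Schur's test,
the matrix $(c_{kl})$ is bounded on $\ell_p$. As
$\|u\|_{L_p}^p=\sum_k\|P_ku\|_{L_p}^p$, the second term has norm at most
$C\|f\|_\infty$ as well.
\end{proof}

\begin{remark}
The proof never refers to (E2). For the domain \eqref{eq:domain}, the theorem
thus holds under (E1) and (E3) alone. In particular, the condition on the
line $\re z=\frac N2-\gamma$, which \cite{RSS} imposes for the sake of the
adjoint problem, can be dropped.
\end{remark}

\section{Appendix}

\subsection{Standard tools}
We use the following facts for $1<q<\infty$. For (T1) and (T4) see
\cite[Chapter VI]{St}.
\begin{itemize}
\item[(T1)] \emph{Mikhlin's theorem.} If
 $|\xi|^{|\alpha|}|\partial^\alpha m(\xi)|\le1$ for $|\alpha|\le k+1$, then
 $m(D)$ has norm at most $C_{k,q}$ on $L_q(\R^k)$.
\item[(T2)] \emph{Hilbert's inequality.} The kernel $(s+t)^{-1}$ defines a
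 bounded operator on $L_q(0,\infty)$.
\item[(T3)] \emph{Sobolev's inequality.} On a cube in $\R^N$, the space
 $H^1_q$ embeds in $L_s$ if $q\le s<\infty$ and $1/q-1/s\le1/N$.
\item[(T4)] Let $S^m$ consist of the matrix symbols on $\R^N\times\R^N$ with
 $|\partial_z^\beta\partial_\xi^\alpha a|\le
 C_{\alpha\beta}(1+|\xi|)^{m-|\alpha|}$. For $a\in S^m$ and $b\in S^{m'}$,
 the operator $\op(a)\op(b)-\op(ab)$ has a symbol in $S^{m+m'-1}$ that
 depends continuously on $(a,b)$. The map $\op:S^0\to\mathscr L(L_q(\R^N))$
 is continuous.
\end{itemize}

\subsection{Constant coefficients}
The next result is classical, cf.\ \cite{Ag,AV}. We include a proof so that
systems of every order are covered. The treatment of the traces is Volevich's
\cite{Vo}.

\begin{proposition}\label{prop:half}
Let $\lambda\in\Lambda$, $|\lambda|=1$ and $1<q<\infty$. Under condition
\textup{(a)} of Section~\textup{\ref{sec:E1}}, the operator
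$\lambda-a(D):H^\mu_q(\R^N)\to L_q(\R^N)$ is an isomorphism. Under
\textup{(a)} and \textup{(b)}, so is
\[
 \binom{\lambda-a(D)}{(\gamma_0b_j(D))_j}:H^\mu_q(\R^N_+)\longrightarrow
 L_q(\R^N_+)\oplus\bigoplus_{j<\mu}\gamma_0H^{\mu-j}_q(\R^N_+).
\]
The inverses for different $q$ agree on common data.
\end{proposition}

\begin{proof}
The first claim follows from (T1). In the half-space, extend the interior
datum by zero and subtract the solution on $\R^N$. We are left with boundary
data, and by linearity with a single datum $\gamma_0g$ in the $j$-th place,
where $g\in H^{\mu-j}_q(\R^N_+)$.

Let $k(\xi',\lambda,s)$ be the solution matrix in (b) for the $j$-th datum.
By (a), the differential equation there is equivalent to a first order system
without imaginary eigenvalues. Its stable subspace depends smoothly on
$(\xi',\lambda)$. So $k$ is smooth, and it decays exponentially in $s$ with
all derivatives, locally uniformly in $(\xi',\lambda)\ne0$. Moreover,
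$k(\varrho\xi',\varrho^\mu\lambda,s/\varrho)=\varrho^{-j}k(\xi',\lambda,s)$.
For $|\lambda|=1$ and $\langle\xi'\rangle=(1+|\xi'|^2)^{1/2}$ it follows
that, with some $\delta>0$,
\[
 |\partial_{\xi'}^\alpha\partial_s^lk|
 \le C\langle\xi'\rangle^{l-j-|\alpha|}e^{-\delta\langle\xi'\rangle s}
 \le Cs^{-1}\langle\xi'\rangle^{l-j-1-|\alpha|}.
\]
A solution is
\[
 u(s)=k(D',\lambda,s)\gamma_0g
 =-\int_0^\infty\partial_t\big[k(D',\lambda,s+t)g(t)\big]\,dt .
\]
By (T1) in $\R^n$, for $|\beta|\le\mu$,
\[
 \|D^\beta u(s)\|_{L_q(\R^n)}\le C\int_0^\infty
 \frac{\|g(t)\|_{H^{\mu-j}_q(\R^n)}
 +\|\partial_tg(t)\|_{H^{\mu-j-1}_q(\R^n)}}{s+t}\,dt .
\]
Hence $\|u\|_{H^\mu_q}\le C\|g\|_{H^{\mu-j}_q}$ by (T2). We have found a
bounded right inverse, given by a formula that does not involve $q$.

For $u\in C_c^\infty(\overline{\R^N_+})$, the difference between $u$ and the
solution constructed from its data lies in $H^\mu_2$ and solves the
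homogeneous problem. It vanishes, by partial Fourier transform and (b). By
density, the right inverse is also a left inverse.
\end{proof}

\end{document}
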